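\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\girth}{\mathrm{girth}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\nb}{\mathrm{nb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The spectral threshold for localized eigenvectors\\ in high-girth near-Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\ge2$, $\alpha\in(0,1)$ and $\beta<\min\{2\alpha,1\}$ we construct $(d+1)$-regular graphs on $m$ vertices with girth at least $\beta\log_d m$, nontrivial eigenvalues bounded by $2\sqrt d+o(1)$, and eigenvectors carrying $1-o(1)$ of their mass on $m^\alpha$ vertices. The eigenvalues of these eigenvectors are dense in $(-2\sqrt d,2\sqrt d)$. The previous bound, due to Alon, Ganguly and Srivastava, was $(3/\sqrt2)\sqrt d$, for prime $d$, $\alpha<1/6$ and exactly supported eigenvectors. We also determine how small the error term can be: at a nonzero energy in $(-2\sqrt d,2\sqrt d)$, such localization is compatible with the bound $2\sqrt d+\eps$ if and only if $\eps\log m\to\infty$. The negative half follows from a delocalization inequality that assumes nothing about short cycles.
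\end{abstract}

\section{Introduction}
This paper asks how strongly an eigenvector of a regular graph can concentrate when both the girth and the spectral gap are large. Throughout, $G=(V,E)$ is $(d+1)$-regular on $m$ vertices, $\lambda_1\ge\dots\ge\lambda_m$ are its adjacency eigenvalues, and $\lambda(G)=\max_{i\ne1}|\lambda_i|$. We write $\|f_S\|^2=\sum_{x\in S}f(x)^2$.

Brooks and Lindenstrauss \cite{BL} showed that large girth forces some delocalization. In the sharpened form due to Ganguly and Srivastava \cite{GS}, a set carrying a fraction $\theta$ of the mass of an eigenvector has at least $\theta d^{\theta\,\girth(G)/4}/(2d^2)$ vertices. Alon, Ganguly and Srivastava proved that polynomially small sets can carry all of the mass even in very good expanders.

\begin{theorem}[\cite{AGS}]\label{thm:ags}
Let $d$ be prime and $0<\alpha<1/6$. There are infinitely many $(d+1)$-regular graphs with $\lambda(G)\le(3/\sqrt2)\sqrt d$ and girth at least $2\alpha\log_{2d-1}m-O(1)$, in which a set of size $O(m^\alpha)$ supports eigenvectors for $\lfloor\alpha\log_dm\rfloor$ eigenvalues. Over the whole family, these eigenvalues are dense in $(-2\sqrt d,2\sqrt d)$.
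\end{theorem}

Satake \cite{Sat} extended this to almost all degrees with the same constant $3/\sqrt2\approx2.121$. The optimal constant $2$ (see \cite{Nil}) has been reached at two kinds of energies. Kamber and Kaufman \cite{KK} found bipartite Ramanujan graphs of logarithmic girth with an eigenvector of eigenvalue $0$ supported on $O(\sqrt m)$ vertices. Alon and Wei \cite{AW} found, for primes $d\equiv1\pmod 4$, graphs of logarithmic girth with $\lambda_2\le2\sqrt d+\eps$ and an eigenvector with mass $1-\eps$ on a polynomially small set. Their eigenvalue is larger than $2\sqrt d$, so it lies outside the spectrum of the tree.

We reach the constant $2$ throughout $(-2\sqrt d,2\sqrt d)$. The construction works for every degree and every $\alpha<1$, and it replaces the base $2d-1$ in the girth bound by $d$. In exchange, a vanishing fraction of the mass lies outside the small set. We will see that this is unavoidable.

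\begin{theorem}\label{thm:main}
Let $d\ge2$, $0<\alpha<1$ and $0<\beta<\min\{2\alpha,1\}$. There are $c,C,\delta_0>0$ such that for all sufficiently large $n$, all $0<\delta\le\delta_0$ and all integers $q$ with $1/\delta\le q\le\delta\log n$, some $(d+1)$-regular graph $G$ on $m\in[n,2n]$ vertices has the following properties.
\begin{enumerate}
\item $\lambda(G)\le2\sqrt d\,(1+\delta^2)$.
\item $\girth(G)\ge\beta\log_dm$.
\item There is a set $S$ of at most $m^\alpha$ vertices such that each of the numbers $2\sqrt d\cos(\pi i/q)$, $1\le i<q$, is an eigenvalue with a unit eigenvector $f$ satisfying
$$\|f_{V\setminus S}\|^2\le Cm^{-c\delta/q}.$$
\end{enumerate}
\end{theorem}

Taking $\delta=1/q$, a spectral excess $\eps$ over $2\sqrt d$ allows the mass outside $S$ to be $O(m^{-c\eps})$. Our second theorem shows that this is best possible up to the value of $c$.

\begin{theorem}[Delocalization]\label{thm:deloc}
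Let $d\ge2$ and $0<\alpha<1$, and let $\Lambda$ be a compact subset of $(-2\sqrt d,2\sqrt d)\setminus\{0\}$. There are $C,\eps_0>0$ such that the following holds for all sufficiently large $m$. If $G$ is $(d+1)$-regular on $m$ vertices and $\lambda_2\le2\sqrt d+\eps$ with $0\le\eps\le\eps_0$, then every eigenvector $f$ with eigenvalue in $\Lambda$ and every set $S$ with $1\le|S|\le m^\alpha$ satisfy
\begin{equation}\label{eq:deloc}
\|f_S\|^2\le C\,m^{C\eps}\,\frac{\log(2|S|)}{\log m}\,\|f_{V\setminus S}\|^2 .
\end{equation}
\end{theorem}

The eigenvalue $0$ has to be excluded, by \cite{KK}. The logarithmic factor is also sharp (Remark \ref{rem:sharp}). Together the two theorems locate the threshold for localization.

\begin{cor}[Threshold]\label{cor:threshold}
Fix $d,\alpha,\beta$ as in Theorem \ref{thm:main}, a nonzero $\lambda\in(-2\sqrt d,2\sqrt d)$, and a sequence $\eps_n\ge0$. The following are equivalent.
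\begin{enumerate}
\item For all large $n$ there is a $(d+1)$-regular graph $G_n$ on $m\in[n,2n]$ vertices with $\lambda(G_n)\le2\sqrt d+\eps_n$ and with a unit eigenvector of eigenvalue $\lambda+o(1)$ that has mass $1-o(1)$ on at most $m^\alpha$ vertices.
\item $\eps_n\log n\to\infty$.
\end{enumerate}
When they hold, the graphs can be taken to have girth at least $\beta\log_dm$.
\end{cor}
\begin{proof}
Given (2), choose integers $q\to\infty$ with $2\sqrt d/q^2\le\eps_n$ and $q^2=o(\log n)$, and apply Theorem \ref{thm:main} with $\delta=1/q$. If (2) fails, then along a subsequence \eqref{eq:deloc} bounds the mass outside $S$ away from zero.
\end{proof}

Finally, the same construction extends Theorem \ref{thm:ags} itself to every degree and to a range of $\alpha$ containing $(0,1/2]$.

\begin{theorem}[Exact Support]\label{thm:exact}
Theorem \ref{thm:ags} holds for every integer $d\ge2$ and every $0<\alpha<\frac12\log_d(2d-1)$.
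\end{theorem}

\begin{remark}
Unlike those of \cite{AGS}, our graphs are obtained probabilistically. The number $q-1$ of eigenvalues in Theorem \ref{thm:main} must be $o(\log m)$ for the bound in part 3 to tend to zero. We do not determine the best spectral constant for exactly supported eigenvectors. For each $d$ it is strictly larger than $2$ by Theorem \ref{thm:deloc}, and at most $3/\sqrt2$ by Theorem \ref{thm:exact}.
\end{remark}

\subsection{Implications for Quantum Ergodicity}
Anantharaman and Le Masson \cite{ALM} proved that most eigenvectors of an expander with few short cycles are equidistributed. Quantum unique ergodicity would assert that $\langle f,af\rangle\to0$ for \emph{all} unit eigenvectors $f$ and all bounded test functions $a$ of mean zero. For the eigenvectors of Corollary \ref{cor:threshold} and $a=1_S-|S|/m$, this quantity tends to $1$. Thus complete scarring occurs at every energy in the spectrum of the tree, even with logarithmic girth and an asymptotically optimal spectral gap.

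Graphs that are exactly Ramanujan behave differently. By Theorem \ref{thm:deloc}, their unit eigenvectors with eigenvalue in $\Lambda$ have mass $O(\log(2|S|)/\log m)$ on any set $S$, and in particular $\|f\|_\infty=O(1/\sqrt{\log m})$. A sup-norm bound of this order was known under an assumption on short cycles \cite{BLM}.

\subsection{Techniques and Related Work}
As in \cite{GS,AGS}, we glue two trees along their leaves and put opposite radial functions on them. In \cite{AGS} all leaves lie on one level. This produces nonbacktracking growth rate $\sqrt{2d-1}$, which is the source of the constant $3/\sqrt2$. We make two changes.
\begin{enumerate}
\item (Pruning.) The radial function vanishes on every $q$th level. On many of these levels we turn a small fraction of the vertices into leaves. The mass then decays geometrically, while the growth rate stays close to $\sqrt d$.
\item (No host graph.) The surviving branches grow until they fill the graph, and their leaves are joined at random. The radial function remains an exact eigenvector.
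\end{enumerate}
The random part is analyzed by the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}. Related models are treated by that method in \cite{BJ,block}. Since we need a growing number of blocks, we include a proof. The girth comes from the switchings of Erd\H os and Sachs \cite{ES}, as in \cite{AGS}. Removing short cycles without harming the spectrum is the theme of \cite{Par}, and the use of the Ihara--Bass formula for planted subgraphs appears in \cite{MM}.

For Theorem \ref{thm:deloc} we compare the eigenvector with a positive solution of an eigenvalue equation, in the spirit of Kahale \cite{Kah}. His lemma gives growth for eigenvalues of modulus at least $2\sqrt d$. Inside the spectrum of the tree we construct instead a bounded flow on the edges, quadratic in $f$, whose divergence is nonnegative.

\medskip\noindent\textbf{Notation.}
In intermediate steps we allow loops and parallel edges, which count as cycles of length $1$ and $2$. For a finite multigraph $\Gamma$, let $\nb(\Gamma)$ be the spectral radius of its nonbacktracking matrix $B$, that is, the growth rate of the number of nonbacktracking walks. It is monotone under taking subgraphs, it is unchanged by attaching pendant trees, and it is the maximum of its values on components. The letters $c,C$ denote positive constants that depend only on the fixed parameters.

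\section{Pairing pruned trees}\label{sec:trees}
Fix $\beta/2<\alpha_0<\alpha_1<\alpha$. We take $\delta_0$ small in terms of these numbers and $d$, and then $n$ large. Put
$$\ell=\log_dn,\qquad g=\lceil\beta\log_d(2n)\rceil,\qquad \rho=\sqrt d\,e^{\delta},\qquad j=\lceil\log_d(4/\delta)\rceil,\qquad p=d^{-j}.$$
The hypotheses give $\delta\ge(\log n)^{-1/2}$, $j<q\le\delta_0\log n$ and $\delta/(4d)\le p\le\delta/4$. Let $L$ be the largest multiple of $q$ not exceeding $\ell-2$. The multiples of $q$ in $[\alpha_0\ell,\alpha_1\ell]$ are the \emph{pruning levels}.

Define a tree $T_0$ as follows. The root has depth $0$ and a single child. Vertices at depth $i\ge1$ are words of length $i-1$ over $\{1,\dots,d\}$. Such a vertex is a \emph{deep leaf} if $i=L$. It is a \emph{pruned leaf} if $i$ is a pruning level and its last $j$ letters equal $1$. Otherwise its $d$ one-letter extensions are its children. The root and the pruned leaves are the \emph{shallow leaves}. Thus every non-leaf has degree $d+1$, and every leaf has depth divisible by $q$.

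Two copies of $T_0$ glued along their leaves have $m_1$ vertices, where $d^{L-1}(1-p)^L\le m_1\le3d^{L-1}\le3n/8$. Let $T$ be the disjoint union of $M=2\lceil n/(2m_1)\rceil$ copies of $T_0$. Then $m:=Mm_1\in[n,2n]$ and $M\le n^{C\delta_0}$.

Let $T^+,T^-$ be copies of $T$. A \emph{completion} is a multigraph obtained by identifying their leaves along a depth-preserving bijection and then adding a $(d-1)$-regular multigraph on the leaves. It is $(d+1)$-regular on $m$ vertices. Let $S$ be its set of vertices of depth at most $\alpha_1\ell$, so that $|S|\le4Mn^{\alpha_1}\le n^\alpha$.

\begin{lemma}[Localized Eigenvectors]\label{lem:eig}
Every completion satisfies part 3 of Theorem \ref{thm:main}.
\end{lemma}
\begin{proof}
Let $\theta\in(0,\pi)$ be a multiple of $\pi/q$, and let $f=\pm d^{-i/2}\sin(i\theta)$ at depth $i$ of $T^\pm$. This function vanishes on all leaves. At a non-leaf of depth $i$ in $T^+$, its neighbor sum is
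$$d^{-(i-1)/2}\bigl(\sin((i-1)\theta)+\sin((i+1)\theta)\bigr)=2\sqrt d\cos\theta\cdot d^{-i/2}\sin(i\theta),$$
and likewise in $T^-$. At a leaf, the two tree neighbors cancel and all other neighbors are leaves. So $f$ is an eigenvector with eigenvalue $2\sqrt d\cos\theta$.

For $0\le a<L/q$, let $t_a$ be the number of pruning levels not exceeding $aq$. If $aq<i\le(a+1)q$, then $T$ has $Md^{i-1}(1-p)^{t_a}$ vertices of depth $i$. This block of $q$ levels therefore carries mass $(Mq/d)(1-p)^{t_a}$. There are at most $\ell/q$ blocks, and at least $\alpha_0\ell/q$ of them have $t_a=0$. Every block meeting $V\setminus S$ has $t_a\ge(\alpha_1-\alpha_0)\ell/q-1$. Hence
$$\|f_{V\setminus S}\|^2/\|f\|^2\le C\exp\bigl(-p(\alpha_1-\alpha_0)\ell/q\bigr)\le Cm^{-c\delta/q}.\qedhere$$
\end{proof}

Given a depth-preserving bijection between the shallow leaves of $T^+$ and $T^-$, let $K$ be the graph obtained by making these identifications and deleting the deep leaves.

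\begin{lemma}[Growth Rate]\label{lem:growth}
For every such bijection, $\nb(K)\le\rho$. Moreover, for each shallow leaf $x$, at most $7\rho^g$ shallow leaves of the same depth lie within distance $g$ of $x$ in $K$.
\end{lemma}
\begin{proof}
Give a walk from depth $i$ to depth $i'$ the weight $\rho^{-\mathrm{length}}d^{(i-i')/2}$. Weights multiply under concatenation. A path in $T$ that takes $a$ steps up and then $b$ steps down has weight $e^{-\delta(a+b)}d^{-b}$.

We claim that the paths in $T$ from a shallow leaf $x$, of depth $i$, to the other shallow leaves $y$ have total weight at most $3/4$. All of them have $a\equiv b\pmod q$. Recall that $\delta q\ge1$.
\begin{itemize}
\item If $b=0$, then $y$ is the root, and the weight is at most $e^{-\delta\alpha_0\ell}=o(1)$.
\item If $1\le b\le j$, then the vertex $j$ levels above $y$ is an ancestor of $x$. Since the last $j$ letters of $y$ equal $1$, the leaf $y$ is determined by its depth. As $j<q$ and $y\ne x$, this depth is $i-rq$ for some $r\ge1$, and $a\ge rq$. These paths contribute at most $d^{-1}\sum_{r\ge1}e^{-r}<0.3$.
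\item If $b>j$, there are at most $pd^b$ choices of $y$ for each pair $(a,b)$. These paths contribute at most $p\,(1-e^{-1})^{-1}\sum_{b\ge1}e^{-\delta b}\le1.6\,p/\delta\le0.4$.
\end{itemize}
This proves the claim.

A nonbacktracking walk in $K$ between shallow leaves is a concatenation of such paths, taken alternately in $T^+$ and $T^-$. Those starting at $x$ thus have total weight at most $1+2\sum_{r\ge1}(3/4)^r=7$, which gives the second assertion. Every long nonbacktracking walk in $K$ is a walk of this kind together with initial and final segments of length at most $2L$. This gives the first assertion.
\end{proof}

The next proof is the Erd\H os--Sachs argument, in the form used in \cite[Lemma 2.1]{AGS}.

\begin{lemma}[Pairing]\label{lem:pair}
The bijection can be chosen so that $\girth(K)\ge g$.
\end{lemma}
\begin{proof}
Choose it to maximize the girth $g'$ and, subject to that, to minimize the number of cycles of length $g'$. Suppose $g'<g$. A shortest cycle contains two leaves of one tree, so it contains a pruned leaf $x$ and both edges at $x$. The level of $x$ has at least $pd^{\alpha_0\ell-1}=n^{\alpha_0-o(1)}$ pruned leaves, whereas $7\rho^g\le Cn^{\beta/2+C\delta_0}$. So some pruned leaf $y$ of the same depth is at distance more than $g$ from $x$.

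Let $u,v$ be the parents of $x,y$ in $T^-$. Replace $xu,yv$ by $xv,yu$. This corresponds to another bijection, and it destroys the chosen cycle. Deleting the new edges from a new cycle leaves one or two old paths. If one of them joins $\{x,u\}$ to $\{y,v\}$, the cycle has length at least $g$. Otherwise they join $x$ to $u$ and $y$ to $v$, and the cycle has length at least $2g'$. In both cases it is longer than $g'$, contradicting the choice of the bijection.
\end{proof}

\section{The construction}\label{sec:construction}
Fix $K$ as in Lemma \ref{lem:pair}. Let $X'$ be any $(d-1)$-regular multigraph on its shallow leaves, whose number is even because $M$ is even. Let $z$ be the number of deep leaves of $T$. At least a third of the vertices of a completion are leaves, so $z\ge m/4$.

Take a set $Z$ of $z$ vertices. Give each of them one half-edge toward $T^+$, one toward $T^-$, and $d-1$ further half-edges. For each sign, match the $z$ half-edges toward $T^\pm$ uniformly at random with the $z$ free half-edges at depth $L-1$ of $T^\pm$. Match the further half-edges uniformly among themselves, forming a multigraph $X$. The three matchings are independent. Together with $K$ and $X'$ they give a random completion $G_0$.

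The \emph{height} of a vertex is $L$ minus its depth. Put
$$\kappa=\tfrac12(1-\max\{\alpha,\beta\}),\qquad R=\lfloor\min\{\kappa,\beta\}\,\ell/10\rfloor,\qquad k=2R+4,\qquad N=z/d^k .$$
Then $d^k\le\sqrt N$, and all shallow leaves have height greater than $k$. Let $H$ be the subgraph of $G_0$ on the vertices of height at most $k$, together with an independent uniform perfect matching between the vertices of height $k$ in $T^+$ and in $T^-$. This last matching serves only to make $H$ regular.

Up to isomorphism, $H$ is the following configuration model $H(k,N)$. Its \emph{cells} are $Z=V_0^+=V_0^-$ and $V_i^\pm$ for $1\le i\le k$, with $|V_i^\pm|=d^{k-i}N$. Each vertex of $V_i^\pm$, $i\ge1$, has $d$ half-edges toward $V_{i-1}^\pm$, and each vertex of $V_{i-1}^\pm$ has one toward $V_i^\pm$. Each vertex of $V_k^\pm$ has one toward $V_k^\mp$, and each vertex of $Z$ has $d-1$ toward $Z$. The resulting $2k+2$ \emph{classes} of half-edges are matched uniformly and independently. (The matchings between $V_i^\pm$ and $V_{i-1}^\pm$ for $i\ge2$ always produce the same forest, up to relabeling.)

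\begin{prop}\label{prop:H}
If $N\to\infty$ and $d\le d^k\le\sqrt N$, then $\lambda(H(k,N))\le2\sqrt d+(\log N)^{-2}$ with probability $1-o(1)$.
\end{prop}

We prove this at the end of Section \ref{sec:spectrum}.

Next we count short cycles through $Z$. Fix a half-edge $e$ at $v\in Z$. A cycle of length $i<g$ containing $e$ can be traced from $v$ by one of $d^i$ nonbacktracking sequences of choices of outgoing half-edges, the last of which is matched to $e$. After the first $i-1$ edges are exposed, this last event has probability at most $1/(z-2g)$. So the expected number of cycles of length less than $g$ that meet $Z$ is $O(d^g)=O(n^\beta)$. Fix an outcome with $O(n^\beta)$ such cycles in which $H$ satisfies the bound of Proposition \ref{prop:H}.

Let $\mathcal B$, the set of \emph{bad} edges, consist of $X'$ and one edge incident with $Z$ from each of these cycles. Then $|\mathcal B|\le n^{1-\kappa}$. A cycle avoiding $Z$ and $X'$ lies in $K$, so $G_0-\mathcal B$ has girth at least $g$.

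An edge has \emph{type} $\pm$ if it joins a vertex of $Z$ to its parent in $T^\pm$, and type $0$ if it lies in $X\cup X'$. Start from $G_0-\mathcal B$ and process the bad edges one at a time. For a bad edge $ab$, with $b$ a leaf, choose a \emph{partner} edge $a'b'$ of $G_0$ of the same type, with $b'\in Z$, such that
\begin{enumerate}
\item[(a)] in $G_0$, it is at distance more than $2R+1$ from all bad edges and all earlier partners;
\item[(b)] in the current graph, it is at distance at least $g$ from $a$ and $b$.
\end{enumerate}
These conditions exclude $O(|\mathcal B|d^{2R}+d^g)=o(n)$ of at least $z/2$ candidates. Delete $a'b'$ and add $ab'$ and $a'b$. Let $G$ be the final graph.

\begin{lemma}\label{lem:girth}
The graph $G$ is a completion, and $\girth(G)\ge g$.
\end{lemma}
\begin{proof}
Relative to $G_0$, each step either exchanges the parents of two deep leaves in one of the forests, or switches two edges between leaves. So $G$ is a completion. A cycle created in a step contains an old path from $\{a,b\}$ to $\{a',b'\}$, or an old path from $a'$ to $b'$ that avoids the edge $a'b'$. By (b) and induction, either path has length at least $g-1$.
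\end{proof}

\section{The spectrum of $G$}\label{sec:spectrum}
\begin{prop}\label{prop:G}
$\lambda(G)\le\rho+d/\rho+O((\log n)^{-2})$.
\end{prop}

We use the Ihara--Bass formula \cite{Bass}: a finite multigraph with adjacency matrix $A$ and degree matrix $\Delta$ satisfies
\begin{equation}\label{eq:IB}
\det(xI-B)=(x^2-1)^{|E|-|V|}\det(x^2I-xA+\Delta-I).
\end{equation}

\begin{lemma}\label{lem:IB}
If $\Gamma$ has maximum degree at most $d+1$ and $\nb(\Gamma)\le\rho'$, where $\rho'\ge\sqrt d$, then $\|A_\Gamma\|\le\rho'+d/\rho'$.
\end{lemma}
\begin{proof}
The matrix $x^2I-xA+\Delta-I$ is positive definite for large $x$, and by \eqref{eq:IB} it is nonsingular for $x>\rho'$. So it is positive semidefinite at $x=\rho'$. This bounds the top eigenvalue of $A$, which equals its norm.
\end{proof}

\begin{lemma}[Small Sets]\label{lem:small}
Fix $\kappa'\in(0,1)$. Let $\Gamma$ be a $(d+1)$-regular multigraph on $m$ vertices, $m$ large, with $\lambda_2\le2\sqrt d\cosh\gamma$ for some $\gamma\ge0$. Let $|U|\le m^{1-\kappa'}$, and let $W_i$ be the $U\times U$ matrix counting nonbacktracking walks of length $i$ in $\Gamma[U]$. Then
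$$\|W_i\|\le C(i+1)\rho_1^{\,i},\qquad\text{where }\rho_1=\sqrt d\,\exp\Bigl(\gamma+C\frac{\log\log m}{\log m}\Bigr).$$
In particular $\nb(\Gamma[U])\le\rho_1$.
\end{lemma}
\begin{proof}
Nonbacktracking walks of length $i\ge1$ in $\Gamma$ are counted by $P_i(A)$. Here $P_i(2\sqrt d\,x)=d^{i/2}(\mathcal U_i(x)-\mathcal U_{i-2}(x)/d)$, the $\mathcal U_i$ are the Chebyshev polynomials of the second kind, and $\mathcal U_{-1}=0$. We have $|P_i(x)|\le2(i+1)(\sqrt de^\gamma)^i$ for $|x|\le2\sqrt d\cosh\gamma$, and $P_i(d+1)\le2d^i$. For odd $i$ we also have $P_i\le0$ on $(-\infty,-2\sqrt d]$.

Let $i_0$ be the largest odd integer not exceeding $\kappa'\log_dm$. The $U\times U$ submatrix of $P_i(A)$ is symmetric with nonnegative entries, so its norm is its top eigenvalue. For odd $i\le i_0$ it follows that
$$\|W_i\|\le2(i+1)(\sqrt de^\gamma)^i+2d^i|U|/m\le(2i+4)(\sqrt de^\gamma)^i .$$
Any walk can be cut into pieces of length $i_0$, at most one shorter odd piece, and at most one further edge. Thus $W_i$ is bounded entrywise by the corresponding product of matrices. Since $(2i_0+4)^{1/i_0}=\exp(O(\log\log m/\log m))$, the lemma follows.
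\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:G}]
Let $Y$ consist of the vertices of height at least $k$ and the endpoints of all bad edges and partners. Distances to $Y$ are the same in $G$ and $G_0$, and $G$ and $H$ induce the same graph on $V\setminus Y$. Let $U$ be the set of vertices within distance $R$ of $Y$.

We first show that $\nb(G[U])\le\rho$. By (a) and the choice of $k$, the $R$-neighborhood of a partner $e$ is a component of $G_0[U]$. It is a tree, because it contains no bad edge and $2R+2<g$. In $G[U]$ it becomes two trees, each attached by one new edge to an endpoint of a bad edge. Remove all these pendant trees. What remains is a subgraph of $G_0-\mathcal B$ whose vertices have height at least $R+4$ or at most $R+1$, and no edge joins the two parts. The upper part is a subgraph of $K$, so Lemma \ref{lem:growth} applies to it. The lower part is a subgraph of $H$ on $O(|\mathcal B|d^R)\le n^{1-\kappa/2}$ vertices. By Lemma \ref{lem:small} with $\gamma=O(1/\log n)$, its growth rate is at most $\sqrt d\exp(C\log\log n/\log n)\le\rho$.

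Let $\mu=\rho+d/\rho=2\sqrt d\cosh\delta$. Lemma \ref{lem:IB} gives $\|A_{G[U]}\|\le\mu$, and also $\lambda(H)\le\mu$. We combine these bounds by a discrete form of the IMS localization formula (see \cite{Sim}). Let $\vartheta(v)=\frac\pi2\min\{1,\dist(v,Y)/R\}$, $\chi_1=\sin\vartheta$ and $\chi_2=\cos\vartheta$. Then $\chi_1$ vanishes on $Y$ and $\chi_2$ vanishes outside $U$. On each edge $uv$ of $G$,
$$1-\chi_1(u)\chi_1(v)-\chi_2(u)\chi_2(v)=1-\cos(\vartheta(u)-\vartheta(v))=O(R^{-2}).$$
Hence every unit vector $x$ satisfies $\|\chi_1x\|^2+\|\chi_2x\|^2=1$ and
$$\langle x,A_Gx\rangle=\langle\chi_1x,A_H\chi_1x\rangle+\langle\chi_2x,A_{G[U]}\chi_2x\rangle+O(R^{-2}).$$
The right side is always at least $-\mu-O(R^{-2})$. If $x\perp\chi_1$, then $\chi_1x$ is orthogonal to the constants on $H$, and the right side is at most $\mu+O(R^{-2})$. The min-max principle finishes the proof.
\end{proof}

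\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts 2 and 3 follow from Lemmas \ref{lem:girth} and \ref{lem:eig}. Part 1 follows from Proposition \ref{prop:G}, since $\cosh\delta\le1+0.6\,\delta^2$ and $\delta^2\ge1/\log n$.
\end{proof}

\begin{remark}\label{rem:sharp}
Fix $q$ and omit the pruning. Then $M=O(1)$ and $K$ is a forest, so the same proof gives $\lambda(G)\le2\sqrt d+O((\log\log m/\log m)^2)$. The vertices of depth at most $i$ now number $\Theta(d^i)$ and carry mass $\Theta(i/\log m)$. So the factor $\log(2|S|)/\log m$ in \eqref{eq:deloc} cannot be improved.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $D=\lceil\alpha\log_d(3n)\rceil$. By \cite[Lemma 2.1]{AGS}, two balls of radius $D$ in the $(d+1)$-regular tree can be glued along their leaves into a graph $K'$ of girth at least $2\log_{2d-1}((d+1)d^{D-1})\ge g':=2\alpha\log_{2d-1}(3n)$. Within one ball, the sum of $(2d-1)^{-\dist(x,y)/2}$ over the leaves $y$ other than a given leaf $x$ equals
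$$\sum_{a=1}^{D-1}\frac{(d-1)d^{a-1}}{(2d-1)^a}+\frac{d^D}{(2d-1)^D}<1 .$$
As in Lemma \ref{lem:growth}, this gives $\nb(K')\le\sqrt{2d-1}$.

Choose $2\alpha/\log_d(2d-1)<\beta'<1$ and $\max\{\alpha,1/2\}<\alpha'<1$. Run the construction with $\alpha',\beta'$ and a fixed small $\delta=1/q$, adding $K'$ to $K$ as a further component. Its $O(n^\alpha)$ vertices are given height greater than $k$, and its glued leaves, whose number is even, are included in $X'$. The resulting graph has $m\in[n,3n]$ vertices. The proof of Lemma \ref{lem:girth} gives girth at least $g'$. The proof of Proposition \ref{prop:G}, with $\sqrt{2d-1}$ in place of $\rho$, gives
$$\lambda(G)\le\frac{3d-1}{\sqrt{2d-1}}+o(1)<\frac3{\sqrt2}\sqrt d .$$
The ball of radius $D-1$ has $D$ radial eigenvalues. They lie in $(-2\sqrt d,2\sqrt d)$, and their union over any infinite set of radii is dense there \cite[Lemmas 3.1 and 3.2]{GS}. As in Lemma \ref{lem:eig}, opposite copies of a radial eigenvector on the two halves of $K'$ form an eigenvector of $G$.
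\end{proof}

It remains to treat $H(k,N)$, following the method of \cite{CGTV}.

\begin{proof}[Proof of Proposition \ref{prop:H}]
The graph has $DN$ vertices, where $D\le3d^k$. Let $A$ be its adjacency matrix and $J=[-2\sqrt d,2\sqrt d]$. Let $h$ be a polynomial of degree at most $r$ with $|h|\le1$ on $[-d-1,d+1]$. In Steps 1 and 2, $k$ and $h$ are fixed, $N$ varies, and implied constants depend only on $d$.

\medskip\noindent\emph{Step 1: expansion in $1/N$.}
Group the closed walks of length at most $r$ by shape, that is, up to cell-preserving relabeling of the vertices. A shape with $v$ vertices and $e$ edges has $v-1\le e\le r$. Its number of labelings is a product of falling factorials of the cell sizes. The probability that its edges are present is the reciprocal of a product of $e$ factors $b_cN-i$. Here $b_c\ge1$ depends on the class $c$, and within a class the integers $0\le i<2r$ are distinct. Therefore, for $N>2r$,
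$$\frac1N\,\E\tr h(A)=\frac{P(1/N)}{Q(1/N)},\qquad Q(x)=\prod_c\prod_{i=1}^{2r}\Bigl(1-\frac{ix}{b_c}\Bigr),$$
where $P$ and $Q$ are polynomials of degree at most $r_1=6r(k+1)$.

Let $a=1/(4r_1^2)$, and take sup norms on $[0,a]$. There $3/4\le Q\le1$. So $|P|\le D$ at the points $1/N\le a$, and every point of $[0,a]$ is within $a^2$ of one of these. Markov's inequality states that $\|F'\|\le(2r_1^2/a)\|F\|$ for polynomials $F$ of degree at most $r_1$. It gives $\|P\|\le D+\|P\|/2$, so $\|P\|\le2D$. Applying it to $P,P',Q,Q'$ gives $\|(P/Q)''\|=O(Dr_1^8)$. By Taylor's theorem, for $N\ge4r_1^2$,
\begin{equation}\label{eq:expand}
\E\tr h(A)=N\nu_0(h)+\nu_1(h)+O(Dr_1^8/N),
\end{equation}
where $\nu_0,\nu_1$ are linear functionals that do not depend on $N$.

\medskip\noindent\emph{Step 2: the coefficients.}
Consider $A$ on the functions that are constant on cells, in the orthonormal basis of normalized indicators. It is a weighted cycle with weights at most $\sqrt d$, plus the single diagonal entry $d-1$ at $Z$. The cycle has norm at most $2\sqrt d$, and the perturbation is positive of rank one. So apart from the simple eigenvalue $d+1$, all eigenvalues on this space lie in $J$.

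Let $\bar B$ be the restriction of $B$ to the functions of a directed edge that depend only on the cells of its tail and head. This space has dimension $4k+3$. Suppose $\bar BF=xF$ with $F\ne0$ and $x\ne\pm1$. By \eqref{eq:IB}, $x\neq0$. Let $f(v)$ be the sum of $F$ over the edges leaving $v$. Then
$$(x^2-1)F(u,v)=xf(v)-f(u),\qquad Af=(x+d/x)f .$$
In particular $f\ne0$ and $f$ determines $F$. So $|x|=\sqrt d$ or $x=d$, and the eigenspace of $d$ is one-dimensional. Since $\bar B/d$ is stochastic, $d$ is algebraically simple. Thus $\tr\bar B^s=d^s+O(kd^{s/2})$.

The trace of $B^i$ counts cyclically nonbacktracking closed walks. Their shapes have $e\ge v$, with equality only for a cycle of length $s\mid i$ traversed $i/s$ times. Only these shapes survive as $N\to\infty$. The expected number of $s$-cycles with a marked directed edge tends to $\tr\bar B^s$. Indeed, at each vertex the number of choices of the entering half-edge cancels asymptotically with the probability of the entering edge, and the number of choices of the leaving half-edge is an entry of $\bar B$. Hence
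$$\lim_{N\to\infty}\E\tr B^i=\sum_{s\mid i}\tr\bar B^s=d^i+O(kd^{i/2}).$$

Define polynomials $h_i$ by $h_i(2\sqrt d\cos\theta)=2\cos(i\theta)$, so that $h_i(d+1)=d^{i/2}+d^{-i/2}$. For $i\ge1$, \eqref{eq:IB} gives
$$\tr h_i(A)=d^{-i/2}\Bigl(\tr B^i-(1+(-1)^i)\tfrac{d-1}2DN\Bigr).$$
So $\nu_0(h_i)=O(D)$ and $\nu_1(h_i)=h_i(d+1)+O(k)$, and these bounds also hold for $i=0$. The coefficients of $h$ in the basis $(h_i)$ are at most $\max_J|h|$ in absolute value. Now \eqref{eq:expand} becomes
\begin{equation}\label{eq:master}
\E\tr h(A)-h(d+1)=O\Bigl(r(ND+k)\max_J|h|+Dr_1^8/N\Bigr).
\end{equation}

\medskip\noindent\emph{Step 3: the test polynomial.}
Let $\eps=(\log N)^{-2}$ and $r=2\lceil\log^6N\rceil$. Let $h(x)$ be the probability that the mean of $r/2$ independent Bernoulli variables with parameter $x^2/(d+1)^2$ is at least $(2\sqrt d+\eps/2)^2/(d+1)^2$. This is a polynomial of degree at most $r$, with $0\le h\le1$ on $[-d-1,d+1]$ and $h(d+1)=1$. By Hoeffding's inequality, $h\le e^{-c\log^2N}$ on $J$, and $h\ge1/2$ when $2\sqrt d+\eps\le|x|\le d+1$. Since $D\le3\sqrt N$, \eqref{eq:master} gives $\E\sum_{i\ge2}h(\lambda_i)=o(1)$, and the proposition follows.
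\end{proof}

\section{Delocalization near the Ramanujan bound}\label{sec:deloc}
We now prove Theorem \ref{thm:deloc}. Of the preceding sections we use only Lemma \ref{lem:small}. For small $\delta\ge0$ put $\rho=\sqrt de^\delta$, so that $\rho^2\le2d$. For $p\in[0,1]$ define
$$\bar p=\frac{1-p}{1+(\rho^2-1)p},\qquad t(p)=\frac{1+(\rho^2-1)p}{\rho}.$$
Note that $\bar p\le1-p$ and $1-\bar p\le2dp$.

A \emph{star} consists of $\lambda\in\Lambda$, real numbers $u,u_0,\dots,u_d$ with $\sum_au_a=\lambda u$, and numbers $p_0,\dots,p_d\in[0,1)$ with sum $1$. It is \emph{normalized} if $u^2+\sum_au_a^2=1$. In the application, $u$ and the $u_a$ are the values of $f$ at a vertex and its neighbors. The next lemma says that a suitable flow out of that vertex is nonnegative.

\begin{lemma}[Local Inequality]\label{lem:local}
There are constants $c,C,C_1,\delta_1>0$ depending only on $d$ and $\Lambda$, and for each $\lambda\in\Lambda$ a function $Q$ on $[0,1]^2\times\R^2$ with $0\le Q(p,\eta;u,u')\le C(u^2+u'^2)$, such that the following holds. Let $0\le\delta\le\delta_1$ and $s=C_1\delta^2$. For every star and all $\xi,\eta_a,\bar\eta_a\in[0,1]$ with $\bar\eta_a=\xi+\frac1d\sum_{b\ne a}\eta_b$,
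\begin{equation}\label{eq:local}
\sum_{a=0}^d\Bigl(t(p_a)^{-s}Q(p_a,\eta_a;u,u_a)-Q(\bar p_a,\bar\eta_a;u_a,u)\Bigr)\ge c\,\xi u^2 .
\end{equation}
\end{lemma}
\begin{proof}
Write $\lambda=\zeta+d/\zeta$ with $|\zeta|=\sqrt d$ and $\operatorname{Im}\zeta>0$. Put $x_a=\zeta u_a-u$ and $y_a=\zeta u-u_a$. Then
\begin{equation}\label{eq:nbeig}
\sum_{b\ne a}x_b=\zeta y_a .
\end{equation}
Both $|x_a|^2$ and $|y_a|^2$ are comparable to $u^2+u_a^2$, uniformly in $\lambda\in\Lambda$. Our $Q$ will be a quadratic form in $(u,u')$, so we consider normalized stars. We order the indices so that $p_0\ge p_1\ge\dots\ge p_d$, and write $P=1-p_0$.

\medskip\noindent\emph{Step 1: a nonnegative form with unbounded weights.}
In Steps 1 and 2 we take $\delta=0$. Let $w_0(p)=(1-p)/p$, with the conventions $w_0(0)=\infty$ and $\infty\cdot0=0$. By \eqref{eq:nbeig} and Cauchy--Schwarz,
$$\mathcal D_0:=\sum_a\bigl(w_0(p_a)|x_a|^2-w_0(\bar p_a)|y_a|^2\bigr)=\sum_ap_a\Bigl(\sum_{b\ne a}\frac{|x_b|^2}{p_b}-\frac{|\sum_{b\ne a}x_b|^2}{1-p_a}\Bigr)\ge0 .$$
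This function of the star is lower semicontinuous. Suppose it vanishes. Then $x_b=0$ whenever $p_b=0$, and there are two cases.
\begin{enumerate}
\item[(i)] At least three of the $p_a$ are positive. Equality in Cauchy--Schwarz gives $x_a=zp_a$ for all $a$, with a common $z\ne0$. If $u=0$, then $z=\zeta\sum_au_a=0$, so $u\ne0$. Now $p_a\operatorname{Im}(\bar\zeta z)=\operatorname{Im}(\bar\zeta x_a)=u\operatorname{Im}\zeta\ne0$ for all $a$. Hence $p_a=1/(d+1)$, $\bar p_a=1/2$ and $u_a=\lambda u/(d+1)$ for all $a$.
\item[(ii)] Only $p_0$ and $p_1$ are positive. Then $u=0$, $u_b=0$ for $b\ge2$, and $u_1=-u_0\ne0$.
\end{enumerate}

\medskip\noindent\emph{Step 2: making it positive.}
Let $p_*=1/(4d+4)$. Choose a continuous $h_1:[0,1]\to[0,1]$ equal to $1$ on $[0,2p_*]$ and to $0$ on $[\frac1{d+1},1]$. Choose a continuous $h_2\ge0$ that vanishes on $[0,p_*]\cup[1-p_*,1]$, is at least $2$ on $[2p_*,\frac12]$, and satisfies
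\begin{equation}\label{eq:h2}
\lambda^2h_2\bigl(\tfrac1{d+1}\bigr)>(d+1)^2h_2\bigl(\tfrac12\bigr)\qquad\text{for all }\lambda\in\Lambda .
\end{equation}
This is the only place where $0\notin\Lambda$ is used. Put
$$\mathcal D_1=\sum_a\bigl(h_1(p_a)|x_a|^2+h_2(p_a)u_a^2-h_1(\bar p_a)|y_a|^2-h_2(\bar p_a)u^2\bigr).$$
In case (i), $\mathcal D_1>0$ by \eqref{eq:h2}. In case (ii), $p_1\le1/2$ and $\bar p_1\ge1/(d+1)$, so
$$\mathcal D_1\ge\bigl(dh_1(p_1)+h_2(p_1)-h_1(\bar p_0)\bigr)u_0^2\ge u_0^2>0 .$$
If $P\le p_*/(2d)$, then
\begin{equation}\label{eq:corner}
p_b,\ \bar p_0\le p_*\quad\text{and}\quad p_0,\ \bar p_b\ge1-p_*\qquad(b\ge1),
\end{equation}
so $\mathcal D_1=\sum_{b\ge1}|x_b|^2-|y_0|^2\ge0$ by \eqref{eq:nbeig}. The normalized stars with $P\ge p_*/(2d)$ and $\mathcal D_1\le0$ form a compact set, on which $\mathcal D_0$ is positive and hence bounded away from zero. As $\mathcal D_1$ is bounded, we can fix $\tau\in(0,1)$ such that
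\begin{equation}\label{eq:positive}
\mathcal D_0+\tau\mathcal D_1>0\quad\text{for every normalized star.}
\end{equation}

We now truncate the weights. Let $w=w_0+\tau h_1$, and for $\sigma\in(0,1/4]$ to be chosen below, define
$$Q(p,\eta;u,u')=\frac{1_{\{p<1-\sigma\}}}{\sigma(1+\eta)+1/w(p)}\,|\zeta u'-u|^2+\tau h_2(p)u'^2 .$$
Write $\mathcal D$ for the left side of \eqref{eq:local}. For the moment $\delta\geq0$ is small and $s\ge0$ is arbitrary.

\medskip\noindent\emph{Step 3: stars with $P\le P_0$.}
Here $P_0\le p_*/(2d)$ is a small constant. Neither $P_0$ nor the constants $C$ in this step depend on $\sigma$. For $p\le p_*$ we have $1/w(p)=\varphi(p):=p/(1-(1-\tau)p)$. Put
$$\omega_b=\sigma(1+\eta_b)+\varphi(p_b)\quad(b\ge1),\qquad\omega=\sigma(1+\bar\eta_0)+\varphi(\bar p_0).$$
These numbers lie in $[\sigma,1]$. By \eqref{eq:corner}, $Q(p_b,\eta_b;u,u_b)=|x_b|^2/\omega_b$ and $Q(\bar p_0,\bar\eta_0;u_0,u)=|y_0|^2/\omega$.

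For $b\ge1$, the term $Q(\bar p_b,\bar\eta_b;u_b,u)$ vanishes unless $\sigma<2dP$. In that case $\omega_b\le CP$, and the term is at most $w_0(\bar p_b)|y_b|^2\le CP|x_b|^2$. So in both cases, if $P_0$ is small,
$$Q(p_b,\eta_b;u,u_b)-Q(\bar p_b,\bar\eta_b;u_b,u)\ge\frac{|x_b|^2}{\omega_b+CP^3}.$$
Let $\omega'\in[\sigma,2]$ be the average of these $d$ denominators. By Cauchy--Schwarz and \eqref{eq:nbeig}, the right sides sum to at least $|y_0|^2/\omega'$. Also $t(p_b)\le0.9$, so $t(p_b)^{-s}\ge1+s/10$, and $\sum_{b\ge1}|x_b|^2/\omega_b\ge|y_0|^2$. Dropping the nonnegative term with $Q(p_0,\eta_0;u,u_0)$, we obtain
\begin{equation}\label{eq:D}
\mathcal D\ge|y_0|^2\Bigl(\frac s{10}+\frac{\omega-\omega'}{\omega\omega'}\Bigr).
\end{equation}
Since $\varphi(p)/p$ is increasing, $\sum_{b\ge1}\varphi(p_b)\le\varphi(P)\le P+(1-\tau)P^2+2P^3$. On the other hand,
$$d\varphi(\bar p_0)=\frac{P}{e^{2\delta}(1-P)+\tau P/d}\ge P+(1-\tau/2)P^2-4\delta P .$$
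Using $d\bar\eta_0-\sum_{b\ge1}\eta_b=d\xi$, and taking $P_0$ small in terms of $\tau$, we get
$$d(\omega-\omega')\ge d\sigma\xi+\frac\tau4P^2-4\delta P\ge d\sigma\xi-\frac{16\delta^2}\tau .$$
If $s=80\delta^2/(\tau\sigma^2)$, then \eqref{eq:D} gives $\mathcal D\ge\sigma\xi|y_0|^2/2\ge c\sigma\xi u^2$.

\medskip\noindent\emph{Step 4: stars with $P\ge P_0$.}
The normalized stars of this kind form a compact set, on which the $\bar p_a$ are bounded away from $0$. Take any convergent sequence of them, with $\sigma,\delta,s\to0$ and arbitrary $\eta_a,\bar\eta_a$. The negative terms of $\mathcal D$ converge to those of $\mathcal D_0+\tau\mathcal D_1$ at the limit star. The lower limits of the positive terms are at least the corresponding positive terms. So $\liminf\mathcal D>0$ by \eqref{eq:positive}. Consequently there are $\sigma\in(0,1/4]$ and $c>0$ such that $\mathcal D\ge c\ge c\xi u^2$ on this set whenever $\delta,s\le\sigma$.

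Fix this $\sigma$, put $C_1=80/(\tau\sigma^2)$, and take $\delta_1$ small enough that $\delta_1\le\sigma$ and $C_1\delta_1^2\le\sigma$. Steps 3 and 4 together prove \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deloc}]
We may take $f$ real. Let $R=\lfloor\frac{1-\alpha}2\log_dm\rfloor$, and let $U$ be the set of vertices within distance $R$ of $S$. Then $|U|\le3d^R|S|\le m^{1-(1-\alpha)/3}$. Put
$$\delta=\sqrt\eps+\frac2{\sqrt{\log m}},\qquad\rho=\sqrt de^\delta,\qquad s=C_1\delta^2 .$$
For small $\eps_0$ and large $m$ we have $\delta\le\delta_1$ and $\rho\le d^{3/4}$. Lemma \ref{lem:small} with $\gamma=\sqrt\eps$ gives
\begin{equation}\label{eq:W}
\|W_i\|\le C(i+1)\rho^ie^{-i/\sqrt{\log m}}.
\end{equation}

\medskip\noindent\emph{The numbers $p$.}
For a directed edge $(v,v')$, let $\Psi_{vv'}$ be the sum of $\rho^{-i}$ over all nonbacktracking walks $v_0=v,v_1=v',\dots,v_i$, $i\ge1$, with $v_1,\dots,v_{i-1}\in U$ and $v_i\notin U$. At most $\sqrt m\|W_i\|$ nonbacktracking walks of length $i$ from a given vertex stay in $U$. By \eqref{eq:W}, the sum converges and is at most $m$. For some $i=O(\log m)$ we have $\sqrt m\|W_i\|<d^i$, so one of the $d^i$ continuations of $(v,v')$ leaves $U$. Hence $\Psi_{vv'}\ge m^{-C}$.

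For $v\in U$ put $\phi_v=\sum_{v'\sim v}\Psi_{vv'}$ and $p_{vv'}=\Psi_{vv'}/\phi_v$. Splitting off the first step of a walk gives $\phi_v=\Psi_{vv'}+\rho\Psi_{v'v}$. For adjacent $v,v'\in U$, this identity at both ends yields
$$p_{v'v}=\overline{p_{vv'}},\qquad\phi_{v'}/\phi_v=t(p_{vv'}).$$
Since $m^{-C}\le\phi_v\le m^C$ and $s\le C(\eps+1/\log m)$, we also have
\begin{equation}\label{eq:osc}
\max_U\phi^{-s}\le Cm^{C\eps}\min_U\phi^{-s}.
\end{equation}

\medskip\noindent\emph{The numbers $\eta$.}
Run the nonbacktracking random walk $v_0=v,v_1=v',v_2,\dots$, and count the times $i\ge1$ at which $v_i\in S$ and $v_1,\dots,v_i\in U$. By \eqref{eq:W} and $\rho\le d^{3/4}$, the expected count is at most
$$\sum_{i\ge0}\min\bigl\{1,\ d^{-i}\sqrt{|S|}\,\|W_i\|\bigr\}\le r:=C\log(2|S|),$$
where we take $C$ large enough that $r\ge1$. Let $\eta_{vv'}\in[0,1]$ be this expectation divided by $r$. For $v\in U$ and $v'\sim v$,
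$$\eta_{v'v}=\frac{1_S(v)}r+\frac1d\sum_{v''\sim v,\ v''\ne v'}\eta_{vv''}.$$

\medskip\noindent\emph{Summation.}
For adjacent $v,v'\in U$ let $F_{vv'}=\phi_{v'}^{-s}\,Q(p_{vv'},\eta_{vv'};f(v),f(v'))$. If $\dist(v,S)<R$, then all neighbors of $v$ lie in $U$. Lemma \ref{lem:local} with $\xi=1_S(v)/r$, multiplied by $\phi_v^{-s}$, gives
$$\sum_{v'\sim v}(F_{vv'}-F_{v'v})\ge\frac cr\,\phi_v^{-s}\,1_S(v)f(v)^2 .$$
Let $\chi(v)=\min\{1,(R-\dist(v,S))/(R-1)\}$ for $v\in U$. Multiplying by $\chi(v)$ and summing over $v$, we find
$$\frac cr\sum_{v\in S}\phi_v^{-s}f(v)^2\le\sum_{(v,v')}(\chi(v)-\chi(v'))F_{vv'},$$
where the sum is over the directed edges of $G[U]$. The function $\chi$ equals $1$ on $S$ and on its neighbors, so only edges with both ends outside $S$ contribute. On these edges $|\chi(v)-\chi(v')|\le1/(R-1)$ and $0\le F_{vv'}\le C\phi_{v'}^{-s}(f(v)^2+f(v')^2)$. With \eqref{eq:osc} we conclude that
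$$\|f_S\|^2\le Cm^{C\eps}\,\frac rR\,\|f_{V\setminus S}\|^2,$$
which is \eqref{eq:deloc}.
\end{proof}

\end{document}
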